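\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}

\begin{document}

\title[Even vector fields and the third Neumann eigenvalue]{Even vector fields and the third Neumann eigenvalue in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Freitas and Laugesen that pairs of disjoint equal balls are the only maximizers of the third Neumann eigenvalue in hyperbolic space, at fixed volume. The trial functions come from a zero of an even tangent vector field on a sphere. The same proof yields the Euclidean theorem of Bucur and Henrot.
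\end{abstract}

\maketitle

\section{\bf Introduction and results}

How much topology does it take to maximize a Neumann eigenvalue? For the second eigenvalue, Weinberger \cite{W56} needed only Brouwer's fixed point theorem, with which he made his trial functions orthogonal to the constant.

For the third eigenvalue the trial functions must be orthogonal also to an unknown eigenfunction, and arranging this has been the hard step in the known proofs. We show that it follows from a simple fact: the preimages of a point under an even map of the sphere come in pairs.

\subsection{The hyperbolic theorem}
Throughout, $n\geq2$, volume is denoted by $|\cdot|$, and $0=\eta_1\leq\eta_2\leq\eta_3\leq\cdots$ are the Neumann eigenvalues of the Laplacian, repeated according to multiplicity.

\begin{thmx}[Freitas and Laugesen \cite{FL22}: two balls are maximal in hyperbolic space]\label{th:hyp}
Suppose $\Omega$ is a bounded open set with Lipschitz boundary in hyperbolic $n$-space of curvature $\kappa<0$, and $B$ is a geodesic ball with $|\Omega|=2|B|$. Then
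\[
\eta_3(\Omega)\leq\eta_3(B\sqcup B)=\eta_2(B),
\]
with equality exactly when $\Omega$ consists of two disjoint balls of the same volume.
\end{thmx}

We use the same folded trial functions as earlier authors. The new step is to label the folding hyperplanes of the hyperboloid model by their Euclidean unit normals $p\in S^n\subset\R^{n+1}$, and to measure the failure of orthogonality by a vector $X(p)$ lying \emph{in the hyperplane itself}. Such a vector is tangent to $S^n$ at $p$. It is also fixed by reflection in the hyperplane, and so it is unchanged when the direction of folding is reversed. Thus $X$ is an even tangent vector field, and such fields always have a zero.

Beyond standard spectral theory and hyperbolic geometry, the proof uses only Sard's theorem and the homotopy invariance of degree modulo $2$.

\subsection{The Euclidean theorem}
After a change of notation, the argument applies in flat space too.

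\begin{thmx}[Bucur and Henrot \cite{BH19}: two balls are maximal in Euclidean space]\label{th:euc}
Theorem~\ref{th:hyp}, including its equality statement, holds also in $\R^n$.
\end{thmx}

\subsubsection*{Remarks on the literature}
Folding was introduced by Nadirashvili \cite{N02} on the $2$-sphere, and applied to simply connected plane domains by Girouard, Nadirashvili and Polterovich \cite{GNP09}. Bucur and Henrot \cite{BH19} obtained orthogonality in all dimensions by deforming a vector field on $\R^{2n}$, in two stages, into one whose degree can be computed. Freitas and Laugesen \cite{FL22} halved the number of parameters and then applied a theorem of Petrides \cite[Claim 3]{P14} on the degree of sphere maps with a reflection symmetry. Their proof is the closest to ours, and the two are compared in Section~\ref{sec:compare}.

Karpukhin and Stern \cite[Lemma 4.2]{KS20} proved a two-variable form of Petrides's theorem by means of the Lefschetz formula, and their lemma remains in use, for example in recent work of Vinokurov \cite{V26}. For domains in the sphere, Bucur, Martinet and Nahon \cite{BMN22} established the two-ball inequality by counting zeros of symmetric vector fields modulo $4$. Centers of mass need not be unique there, and our argument does not cover that case. For surfaces with curvature bounded above, and references on reciprocal sums of eigenvalues, see Liu, Long and Zou \cite{LLZ26}.

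\section{\bf An even vector field on the sphere has a zero}

For even vector fields, the hairy ball theorem is valid in every dimension. This fact is classical: it follows, for instance, from the Stiefel--Whitney class computations on projective space in \cite[\S4]{MS74}. Here is a direct proof.

\begin{lemma}[Even fields vanish]\label{le:even}
If $X:S^n\to\R^{n+1}$ is continuous, with $p\cdot X(p)=0$ and $X(-p)=X(p)$ for all $p$, then $X$ vanishes somewhere.
\end{lemma}

\begin{proof}
Suppose not. Uniform approximation of $X$ gives a smooth map $Y$ with $Y\cdot X>0$, and after replacing $Y(p)$ by $Y(p)+Y(-p)$ we may assume $Y$ is even. For $0<t\leq1$ the vector $(1-t)p+tY(p)$ is nonzero, since its dot product with $X(p)$ is positive. Normalizing it gives a smooth homotopy from the identity of $S^n$ to $Y/|Y|$. Regular values exist by Sard's theorem, and the parity of the number of preimages of a regular value is a homotopy invariant \cite[\S4]{M65}. Hence some point has an odd number of preimages under $Y/|Y|$. But the preimages come in pairs $\pm p$.
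\end{proof}

\section{\bf Proof of Theorem~\ref{th:hyp} --- finding the trial functions}\label{sec:find}

By scaling, take $\kappa=-1$. On $\R^{n+1}$ we use both the Euclidean product $x\cdot y$ and the Lorentz product $\langle x,y\rangle=-x_0y_0+x_1y_1+\dots+x_ny_n$. Hyperbolic space is the hyperboloid
\[
\Hn=\{x\in\R^{n+1}:\langle x,x\rangle=-1,\ x_0>0\},
\]
with base point $o=(1,0,\dots,0)$, volume element $dx$, and distance given by $\cosh d(x,y)=-\langle x,y\rangle$. Its tangent space at $c$ is $T_c=\{w:\langle w,c\rangle=0\}$, with inner product $\langle\cdot,\cdot\rangle$. Polar coordinates about $c$ are defined by
\[
y=(\cosh r)c+(\sinh r)\theta,
\]
where $r=d(c,y)$ and $\theta\in T_c$ is a unit vector. The metric is $dr^2+\sinh^2r\,d\theta^2$.

\subsection*{Ball eigenfunctions and folds}
Let $a$ be the radius of $B$, and put $\lambda=\eta_2(B)$. By Proposition~\ref{pr:ball} in the appendix, $\lambda$ has eigenfunctions $g(r)\theta_j$, $j=1,\dots,n$, where
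\begin{equation}\label{eq:ode}
g''+(n-1)(\coth r)g'+\Big(\lambda-\frac{n-1}{\sinh^2r}\Big)g=0,\qquad 0<r<a,
\end{equation}
with $g(0)=g'(a)=0$ and $g'>0$ on $(0,a)$. Set $g(r)=g(a)$ for $r>a$. Then $g$ is $C^1$, nondecreasing, and positive for $r>0$. Weinberger's vector field centered at $c$ is
\begin{equation}\label{eq:v}
v(c,y)=g(r)\theta=\frac{g(r)}{\sinh r}\big(y-(\cosh r)c\big)\in T_c,\qquad r=d(c,y),
\end{equation}
with $v(c,c)=0$. It is continuous in $(c,y)$ and $C^1$ in $y$.

Next let $p\in S^n$, and suppose the hyperplane $p^\perp=\{y:p\cdot y=0\}$ meets $\Hn$. The vector $p^*=(-p_0,p_1,\dots,p_n)$ satisfies $\langle p^*,y\rangle=p\cdot y$, and so it is tangent to $\Hn$ at each point of intersection. Hence $\langle p^*,p^*\rangle>0$, and we may define the reflection
\[
R_py=y-2\,\frac{p\cdot y}{\langle p^*,p^*\rangle}\,p^*,\qquad y\in\R^{n+1}.
\]
This linear involution preserves the Lorentz product and fixes a point of $\Hn$, and therefore is an isometry of $\Hn$. Clearly
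\begin{equation}\label{eq:R}
R_{-p}=R_p,\qquad p\cdot R_py=-p\cdot y,\qquad R_py=y\ \text{ when } p\cdot y=0.
\end{equation}

For each $p$ in the closed hemisphere $S^n_+=\{p\in S^n:p\cdot o\geq0\}$, define the fold $F_p:\Hn\to\Hn$ by
\[
F_px=\begin{cases}x&\text{if } p\cdot x\geq0,\\ R_px&\text{if } p\cdot x\leq0.\end{cases}
\]
In the second case $p^\perp$ meets the geodesic segment from $o$ to $x$, so that $R_p$ is indeed defined. (If $p^\perp$ misses $\Hn$, then $F_p$ is the identity.) The two formulas are continuous on closed subsets of $S^n_+\times\Hn$ and agree on the overlap. Thus $F_px$ is continuous in $(p,x)$. Note that $p\cdot F_px=|p\cdot x|$.

The trial functions will be the $n$ components of $x\mapsto v(c,F_px)$, for suitable $c$ and $p$.

\subsection*{Orthogonality to the constant}

\begin{lemma}[Center of mass]\label{le:center}
For each $p\in S^n_+$, exactly one point $c_p\in\Hn$ satisfies
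\begin{equation}\label{eq:center}
\int_\Omega v(c_p,F_px)\,dx=0.
\end{equation}
This point depends continuously on $p$, and $p\cdot c_p>0$.
\end{lemma}

\begin{proof}
The function $G(r)=\int_0^rg$ is convex and strictly increasing, and the gradient of $c\mapsto G(d(c,y))$ is $-v(c,y)$. Hence \eqref{eq:center} says that $c_p$ is a critical point of
\[
E_p(c)=\int_\Omega G\big(d(c,F_px)\big)\,dx .
\]
If $c(t)$ is a unit speed geodesic line that misses $y$, then $r(t)=d(c(t),y)$ satisfies $|r'|<1$ and $(\cosh r)''=\cosh r$, the latter because $c''=c$. Therefore
\begin{equation}\label{eq:convex}
r''=(1-r'^2)\coth r>0,
\end{equation}
and $G(r(t))$ is strictly convex. A given line misses $F_px$ for almost every $x$, and so $E_p$ is strictly convex along every geodesic. Thus it has at most one critical point.

By compactness, $d(o,F_px)\leq D$ on $S^n_+\times\overline\Omega$ for some $D$. If $d(o,c)>2D$ then all these points $F_px$ are closer to $o$ than to $c$, giving $E_p(c)>E_p(o)$. So $E_p$ attains its minimum, at a point $c_p$ within distance $2D$ of $o$. The graph of $p\mapsto c_p$ is bounded, and it is closed because it is the solution set of \eqref{eq:center}. Continuity follows.

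Finally, take the dot product of \eqref{eq:center} with $p$. Writing $r=d(c_p,F_px)$, we get from \eqref{eq:v} that
\[
(p\cdot c_p)\int_\Omega g(r)\coth r\,dx=\int_\Omega\frac{g(r)}{\sinh r}\,|p\cdot x|\,dx>0.\qedhere
\]
\end{proof}

\subsection*{Orthogonality to the second eigenfunction}
Choose an eigenfunction $f$ for $\eta_2(\Omega)$ that is orthogonal to the constant function. (We allow $\eta_2(\Omega)$ to be multiple, or zero.) Let
\[
W(p)=\int_\Omega v(c_p,F_px)f(x)\,dx\in T_{c_p},\qquad p\in S^n_+ .
\]

\begin{proposition}[Choice of the fold]\label{pr:fold}
The vector $W(p)$ is zero for some $p\in S^n_+$.
\end{proposition}

\begin{proof}
Define a continuous map $X:S^n_+\to\R^{n+1}$ by
\begin{equation}\label{eq:X}
X(p)=(p\cdot c_p)\,W(p)-\big(p\cdot W(p)\big)\,c_p .
\end{equation}
Evidently $p\cdot X(p)=0$.

Suppose $p$ lies on the equator, meaning $p\cdot o=0$. The folds $F_p$ and $F_{-p}$ use the same hyperplane in opposite directions, so that $F_{-p}=R_pF_p$. Also $v(R_pc,R_py)=R_pv(c,y)$ by \eqref{eq:v}. Uniqueness of the center of mass therefore gives
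\[
c_{-p}=R_pc_p,\qquad\text{and hence}\qquad W(-p)=R_pW(p).
\]
Substituting into \eqref{eq:X} and using \eqref{eq:R}, we find
\[
X(-p)=R_pX(p)=X(p).
\]
Thus $X$ extends to a continuous, even, tangent vector field on all of $S^n$. By Lemma~\ref{le:even} it vanishes at some $p$, which by evenness we may take in $S^n_+$. Since $p\cdot c_p>0$, formula \eqref{eq:X} shows that $W(p)$ is a multiple of $c_p$. But $W(p)$ belongs to $T_{c_p}$ and $c_p$ does not, and so $W(p)=0$.
\end{proof}

\subsection{Comparison with the argument of Freitas and Laugesen}\label{sec:compare}
The trial functions above are those of \cite{FL22}, written in a different model. From that paper come also the plan of solving for the center first, the reflection rule for the center, and (in the Euclidean case) the observation that it lies strictly inside the halfspace. Freitas and Laugesen quote existence, uniqueness and continuity of the center from Laugesen \cite{L21}. The proof of Lemma~\ref{le:center} is a short version of his energy minimization, which belongs to the tradition of Riemannian centers of mass \cite{K77}.

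The difference lies in Proposition~\ref{pr:fold}. In \cite{FL22} one is left with a self-map of $S^{n-1}$ satisfying $\phi(-p)=R_p\phi(p)$, and must show that its degree is nonzero. That is Petrides's theorem, whose difficulty is that the symmetry $R_p$ varies with the point. The proof in \cite{FL22} smooths $\phi$ while preserving the symmetry, cuts the sphere along a regular level set, compares Jacobian integrals, and for one parity of $n$ glues a piece of the sphere into an auxiliary closed manifold. Formula \eqref{eq:X}, which to our knowledge is new, removes the varying symmetry by projecting onto the subspace where $R_p$ acts trivially, and so none of those steps is needed. Nor do we need to recenter $\Omega$, evaluate $W$ for distant hyperplanes, or compute with M\"obius transformations.

\section{\bf Proof of Theorem~\ref{th:hyp}, continued --- estimating the eigenvalue}\label{sec:estimate}

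The rest is Weinberger's mass transplantation \cite{W56}, adapted to two balls as in \cite{BH19}. Following \cite{FL22}, we work with a single monotone function $h$.

\subsection*{Summing the Rayleigh inequalities}
Take $p$ from Proposition~\ref{pr:fold}, and write $c=c_p$ and $\rho(x)=d(c,F_px)$. Let $u_1,\dots,u_n$ be the components of $v(c,F_px)$ in an orthonormal basis of $T_c$. The fold is continuous, and is an isometry on each side of the hyperplane. Hence the $u_j$ are locally Lipschitz on $\Hn$ and belong to $H^1(\Omega)$, and polar coordinates give
\[
\sum_ju_j^2=g(\rho)^2,\qquad\sum_j|\nabla u_j|^2=g'(\rho)^2+(n-1)\frac{g(\rho)^2}{\sinh^2\rho}\qquad\text{a.e.}
\]
Each $u_j$ is orthogonal to $1$ and $f$, and so $\eta_3(\Omega)\int_\Omega u_j^2\,dx\leq\int_\Omega|\nabla u_j|^2\,dx$. Summing over $j$ yields
\begin{equation}\label{eq:rayleigh}
\big(\eta_3(\Omega)-\lambda\big)\int_\Omega g(\rho)^2\,dx\leq\int_\Omega h(\rho)\,dx,
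\end{equation}
where
\[
h=g'^2+(n-1)q^2-\lambda g^2,\qquad q(r)=\frac{g(r)}{\sinh r}.
\]
Since the functions $g(r)\theta_j$ are eigenfunctions on $B$ with eigenvalue $\lambda$, the same summation shows $\int_Bh(r)\,dx=0$.

The function $h$ is continuous and strictly decreasing. For $r>a$ this is clear because $g$ is constant there, while for $0<r<a$ equation \eqref{eq:ode} gives
\[
h'=-\frac{2(n-1)}{\sinh r}\big[(g'^2+q^2)\cosh r-2g'q\big]-4\lambda gg'<0,
\]
the bracket being at least $(g'-q)^2$.

\subsection*{Mass transplantation}
Put $k=h-h(a)$, so that $k(r)$ is positive for $r<a$ and negative for $r>a$, and write $k_+=\max(k,0)$. Let $\tilde c=R_pc$ if $p^\perp$ meets $\Hn$, and $\tilde c=c$ otherwise. At each point, $\rho(x)$ equals either $d(c,x)$ or $d(\tilde c,x)$. Consequently
\begin{equation}\label{eq:pointwise}
1_\Omega(x)\,k\big(\rho(x)\big)\leq k_+\big(d(c,x)\big)+k_+\big(d(\tilde c,x)\big),\qquad x\in\Hn.
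\end{equation}
Integration gives $\int_\Omega k(\rho)\,dx\leq2\int_Bk(r)\,dx$. The terms involving $h(a)$ cancel, because $|\Omega|=2|B|$, leaving
\[
\int_\Omega h(\rho)\,dx\leq2\int_Bh(r)\,dx=0.
\]
Now \eqref{eq:rayleigh} implies $\eta_3(\Omega)\leq\lambda$.

\subsection*{The case of equality}
The spectrum of two disjoint copies of $B$ begins $0,0,\lambda$, and so equality holds for such a set.

Conversely, if $\eta_3(\Omega)=\lambda$ then \eqref{eq:rayleigh} forces equality almost everywhere in \eqref{eq:pointwise}. Let $U$ be the union of the open balls of radius $a$ about $c$ and $\tilde c$. Inequality \eqref{eq:pointwise} is strict on $U\setminus\Omega$ and on $\Omega\setminus\overline U$, and so $\Omega$ and $U$ agree up to a null set. In particular $|U|=2|B|$, which makes the two balls disjoint. Open sets that agree up to a null set have the same closure. Further, each of our two sets is the interior of its closure: $\Omega$ because its boundary is Lipschitz, and $U$ because it consists of two disjoint balls in dimension $n\geq2$. Hence $\Omega=U$, and Theorem~\ref{th:hyp} is proved. \qed

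\section{\bf Proof of Theorem~\ref{th:euc} --- the Euclidean modifications}

Replace the hyperboloid by the affine space $\{x\in\R^{n+1}:x_0=1\}$ with its Euclidean distance, and put
\[
\langle x,y\rangle=x_1y_1+\dots+x_ny_n,\qquad T_c=\{w:w_0=0\},\qquad p^*=(0,p_1,\dots,p_n).
\]
If $p^\perp$ meets the affine space then $p^*\neq0$, and the formula for $R_p$ defines a linear map that satisfies \eqref{eq:R} and acts on the affine space as Euclidean reflection. In the polar coordinates and all subsequent formulas, including those of the appendix, replace $\sinh r$, $\cosh r$, $\coth r$ by $r$, $1$, $1/r$. The one exception is the derivation of \eqref{eq:convex}, which now starts from the identity $(r^2)''=2$. Everything else in Sections~\ref{sec:find} and~\ref{sec:estimate} applies as written. \qed

\appendix

\section{The second Neumann eigenvalue of a ball}

The following facts are well known; see Ashbaugh and Benguria \cite{AB95}. We include the standard argument for completeness.

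\begin{proposition}[Eigenfunctions of the ball]\label{pr:ball}
On a ball $B\subset\Hn$ of radius $a$, the eigenvalue $\lambda=\eta_2(B)$ has eigenfunctions $g(r)\theta_j$, $j=1,\dots,n$, where $g$ solves \eqref{eq:ode} with $g(0)=g'(a)=0$ and $g'>0$ on $(0,a)$.
\end{proposition}

\begin{proof}
Write $s=\sinh r$. Separation of variables provides a basis of smooth eigenfunctions $\varphi(r)Y(\theta)$, where $Y$ is a spherical harmonic of degree $\ell\geq0$ and
\begin{equation}\label{eq:radial}
-s^{1-n}(s^{n-1}\varphi')'+\ell(\ell+n-2)s^{-2}\varphi=\eta\varphi,\qquad\varphi'(a)=0.
\end{equation}
Here $\varphi(0)=0$ if $\ell\geq1$, and $\varphi'(0)=0$ if $\ell=0$. The lowest eigenvalue $\eta_*$ with $\ell=1$ is the minimum of
\[
Q[\varphi]=\frac{\int_0^a\big(\varphi'^2+(n-1)s^{-2}\varphi^2\big)s^{n-1}\,dr}{\int_0^a\varphi^2s^{n-1}\,dr}
\]
over nonzero Lipschitz functions with $\varphi(0)=0$. In particular $\eta_*>0$. Let $g$ be a minimizer. Since $|g|$ also minimizes, we may take $g\geq0$, and then $g>0$ on $(0,a)$ by uniqueness for the differential equation.

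Every positive eigenvalue $\eta$ in \eqref{eq:radial} is at least $\eta_*$. Indeed, if $\ell\geq1$ then integration by parts gives $\eta\geq Q[\varphi]$. If $\ell=0$, then differentiating \eqref{eq:radial} shows that the nonzero function $\varphi'$ solves the differential equation with $\ell=1$. It vanishes at both endpoints, and so $\eta=Q[\varphi']$. Hence $\eta_*=\lambda$.

Lastly, $s^{n-1}g'$ vanishes at $0$ and at $a$, and
\[
(s^{n-1}g')'=\big((n-1)s^{-2}-\lambda\big)\,s^{n-1}g .
\]
The factor in parentheses on the right decreases strictly from $+\infty$. Thus $s^{n-1}g'$ first strictly increases and then strictly decreases, and so it is positive on $(0,a)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB95}
M. S. Ashbaugh and R. D. Benguria,
\emph{Sharp upper bound to the first nonzero Neumann eigenvalue for bounded domains in spaces of constant curvature},
J. London Math. Soc. (2) 52 (1995), 402--416.

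\bibitem{BH19}
D. Bucur and A. Henrot,
\emph{Maximization of the second non-trivial Neumann eigenvalue},
Acta Math. 222 (2019), 337--361.

\bibitem{BMN22}
D. Bucur, E. Martinet and M. Nahon,
\emph{Sharp inequalities for Neumann eigenvalues on the sphere},
arXiv:2208.11413.

\bibitem{FL22}
P. Freitas and R. S. Laugesen,
\emph{Two balls maximize the third Neumann eigenvalue in hyperbolic space},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 23 (2022), 1325--1355. arXiv:2009.09980.

\bibitem{GNP09}
A. Girouard, N. Nadirashvili and I. Polterovich,
\emph{Maximization of the second positive Neumann eigenvalue for planar domains},
J. Differential Geom. 83 (2009), 637--661.

\bibitem{K77}
H. Karcher,
\emph{Riemannian center of mass and mollifier smoothing},
Comm. Pure Appl. Math. 30 (1977), 509--541.

\bibitem{KS20}
M. Karpukhin and D. L. Stern,
\emph{Min-max harmonic maps and a new characterization of conformal eigenvalues},
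arXiv:2004.04086.

\bibitem{L21}
R. S. Laugesen,
\emph{Well-posedness of Hersch--Szeg\H{o}'s center of mass by hyperbolic energy minimization},
Ann. Math. Qu\'e. 45 (2021), 363--390.

\bibitem{LLZ26}
M. Liu, Z. Long and W. Zou,
\emph{A sharp two-disk bound for the second positive Neumann eigenvalue under a curvature upper bound},
arXiv:2609.26609.

\bibitem{M65}
J. W. Milnor,
\emph{Topology from the Differentiable Viewpoint},
University Press of Virginia, Charlottesville, 1965.

\bibitem{MS74}
J. W. Milnor and J. D. Stasheff,
\emph{Characteristic Classes},
Annals of Mathematics Studies 76, Princeton University Press, Princeton, 1974.

\bibitem{N02}
N. Nadirashvili,
\emph{Isoperimetric inequality for the second eigenvalue of a sphere},
J. Differential Geom. 61 (2002), 335--340.

\bibitem{P14}
R. Petrides,
\emph{Maximization of the second conformal eigenvalue of spheres},
Proc. Amer. Math. Soc. 142 (2014), 2385--2394.

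\bibitem{V26}
D. Vinokurov,
\emph{Geometric bounds for Steklov and weighted Neumann eigenvalues on Euclidean domains},
arXiv:2604.03418.

\bibitem{W56}
H. F. Weinberger,
\emph{An isoperimetric inequality for the $N$-dimensional free membrane problem},
J. Rational Mech. Anal. 5 (1956), 633--636.

\end{thebibliography}

\end{document}
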